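\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\vol}{vol}

\title[Steady Euler flows on round spheres]{Chaotic steady Euler flows on round spheres and homogeneous flows in odd dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

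\begin{document}

\begin{abstract}
For $N\geq4$, steady Euler flows in $\RR^N\setminus\{0\}$ that are homogeneous of degree $-1$ correspond to steady flows with constant Bernoulli function on the round sphere $\Sp^{N-1}$. Hopf fields give examples when $N$ is even, and there are none when $N=3$. We prove that every round sphere of dimension at least four carries infinitely many real-analytic flows of this kind. Hence three is the only dimension $N\geq 2$ without $(-1)$-homogeneous flows. Our flows can be chosen with positive topological entropy and no non-constant analytic first integral. They provide, for the round metric, the high-dimensional chaotic flows asked for by Ginzburg and Khesin, which Ghrist and Cardona had obtained by adapting the metric to the flow.
\end{abstract}

\maketitle

\section{Introduction}

A steady flow of an ideal incompressible fluid on a Riemannian manifold $(M,g)$ is a vector field $X$ such that
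\begin{equation}\label{eq:Euler}
i_Xd\alpha=-dB,\qquad \Div X=0,\qquad\text{where }\alpha=i_Xg,
\end{equation}
for some function $B$, the Bernoulli function. In terms of the pressure $p=B-|X|^2/2$, the first equation reads $\nabla_XX=-\nabla p$. The 2-form $d\alpha$ is the vorticity. We are interested in flows with constant $B$, that is, in solutions of
\begin{equation}\label{eq:ff}
i_Xd\alpha=0,\qquad \Div X=0.
\end{equation}
Borrowing a term from magnetohydrostatics, we call them \emph{force-free}. In dimension three they are the Beltrami fields, and in \cite{ASX} they are called geodesible.

Every closed oriented 3-manifold has many force-free flows, because the eigenfields of curl solve Equation \eqref{eq:ff}. In higher dimensions no such linear problem is available. The evident solutions are harmonic fields and Killing fields of constant length. On a round sphere of dimension at least two, this leaves only the Hopf fields, which exist in odd dimensions. Two problems are affected by this shortage of examples.

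The first concerns steady flows $u$ in $\RR^N\setminus\{0\}$ which are homogeneous of degree $-1$, the degree singled out by the scaling of the Navier--Stokes equations. Shvydkoy \cite{Sh} proved that there are no non-zero $C^1$ flows of this kind when $N=3$; see \cite{BC} for weak solutions and \cite{Abe} for other degrees. For $N\geq4$, Abe, Sato and Xie \cite{ASX} proved that they correspond exactly to the force-free flows on the round $\Sp^{N-1}$. Hopf fields therefore give examples for even $N$. For odd $N\geq5$, the correspondence leaves open whether Shvydkoy's theorem continues to hold, and we know of no earlier example of a non-zero force-free flow on an even-dimensional round sphere.

The second concerns dynamics. Since $B$ is a first integral, an analytic steady flow with no non-constant analytic first integral is force-free. In dimension three this observation goes back to Arnold \cite{A}, and Beltrami fields with horseshoes are now known to be abundant \cite{EPR}. Ginzburg and Khesin \cite{GK} studied the higher-dimensional case and asked for chaotic examples (see also \cite[Section II.6]{AK}). Ghrist \cite{Gh} gave the first ones, including analytic examples on a non-Euclidean five-torus, and Cardona \cite{C} obtained examples on all closed odd-dimensional manifolds of dimension at least five. In both works the metric is built to suit the vector field. On a flat torus one can extend a three-dimensional flow trivially, but the round sphere has no product structure that would allow this.

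In this paper, we solve the first problem, and we solve the second for the round metric in every dimension. Our first result is the following.

\begin{theorem}\label{thm:existence}
For every $n\geq4$, the round sphere $\Sp^n$ carries infinitely many real-analytic force-free flows, no two of which agree up to an isometry and a constant factor. Consequently, for $N\geq2$, there is a non-zero $(-1)$-homogeneous steady Euler flow of class $C^1$ in $\RR^N\setminus\{0\}$ if and only if $N\neq3$.
\end{theorem}

This is the opposite of what happens with viscosity. Among the dimensions $N\geq3$, the steady Navier--Stokes equations have non-zero $(-1)$-homogeneous solutions, smooth away from the origin, only for $N=3$ \cite{Sv}.

To prove Theorem \ref{thm:existence}, we divide the sphere by a group of isometries with a three-dimensional orbit space, and absorb the volume of the orbits into the metric of that space. Eigenfields of curl for the new metric lift to force-free flows. The new metric degenerates at the singular orbits, and the group is chosen so that the lifts are nevertheless analytic there. The same construction contains chaotic flows.

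\begin{theorem}\label{thm:chaos}
For every $n\geq4$, the infinitely many flows in Theorem \ref{thm:existence} can be chosen so that each has positive topological entropy and no non-constant real-analytic first integral.
\end{theorem}

The eigenspaces at our disposal are small: an eigenfield is determined by one spherical harmonic on $\Sp^2$. So we cannot import a known chaotic Beltrami field of $\RR^3$ by the high-frequency approximation of \cite{EPT}. Instead, we (1) identify the high-frequency limit of our eigenfields, (2) choose the spherical harmonic so that this limit has two neighbouring resonances, and (3) reduce the dynamics near the resonances to a periodically forced pendulum.

The vorticity of our flows has rank at most two. On $\Sp^4$ this is forced by Equation \eqref{eq:ff}. On $\Sp^{2m+1}$ it means that $\alpha$ is not a contact form, unlike in Ghrist's examples. We do not settle whether chaotic examples of contact type exist for the round metric.

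The paper is organised as follows. Section \ref{sec:background} gives precise formulations of the two problems. Section \ref{sec:actions} describes the reduction to dimension three. Section \ref{sec:limit} finds homoclinic orbits for the reduced flows. In Section \ref{sec:spheres}, we construct the flows on $\Sp^n$ and deduce both theorems from a more precise statement, Proposition \ref{prop:main}. Section \ref{sec:extensions} treats some other standard spaces, and Section \ref{sec:discussion} discusses what remains open. An averaging lemma is proved in the appendix.

\section{Some background on homogeneous and chaotic flows}\label{sec:background}

We first make the link between spheres and Euclidean space explicit, and then collect the facts from dynamics that we need.

\begin{definition}
A \emph{$(-1)$-homogeneous steady Euler flow} in $\RR^N\setminus\{0\}$ is a $C^1$ solution $(u,p)$ of $u\cdot\nabla u+\nabla p=0$, $\Div u=0$, such that $u(\lambda x)=\lambda^{-1}u(x)$ and $p(\lambda x)=\lambda^{-2}p(x)$ for all $\lambda>0$.
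\end{definition}

The next proposition is the easy direction of the correspondence in \cite[Theorem 1.1]{ASX}, and the only direction we use.

\begin{proposition}\label{prop:cone}
If $X$ is a smooth force-free flow on the round $\Sp^{N-1}$, then $u(x)=|x|^{-1}X(x/|x|)$ and $p=-|u|^2/2$ form a $(-1)$-homogeneous steady Euler flow.
\end{proposition}

\begin{proof}
Write the Euclidean metric as $dr^2+r^2g$ on $(0,\infty)\times\Sp^{N-1}$. In this product, $u=r^{-2}X$, and its dual 1-form is the pull-back of $\alpha$. Hence $i_ud\alpha=r^{-2}i_Xd\alpha=0$ and $\Div u=r^{-2}\Div X=0$.
\end{proof}

\begin{remark}
For $N\geq4$ these are distributional solutions in all of $\RR^N$. Indeed, $\Div u$ and $\Div(u\otimes u)+\nabla p$ are supported at the origin and are homogeneous of degree greater than $-N$, so they vanish.
\end{remark}

\begin{definition}
A smooth vector field on a 3-manifold \emph{has a transverse homoclinic orbit} if it has a hyperbolic periodic orbit whose stable and unstable manifolds meet transversally along a second orbit.
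\end{definition}

Equivalently, a return map has a hyperbolic periodic point with a transverse homoclinic point. We use the following standard facts \cite[Chapter 5]{GH}, \cite[Chapter 6]{KH}.
\begin{enumerate}
\item[(H1)] The property is unchanged when the field is multiplied by a smooth function without zeros. It persists under perturbations that are $C^1$-small on a compact neighbourhood of the two orbits. The same persistence holds for maps.
\item[(H2)] (Smale--Birkhoff) A field with this property has a compact invariant set on which its flow has positive topological entropy.
\end{enumerate}
We also recall an argument of Moser \cite{Mo}.

\begin{lemma}\label{lem:Moser}
If an analytic vector field on a connected 3-manifold has a transverse homoclinic orbit, then every analytic first integral $f$ is constant.
\end{lemma}

\begin{proof}
Take a small analytic disk $D$ transverse to the periodic orbit at a point $o$. Then $f=f(o)$ on the unstable manifold $W^u$. By the inclination lemma, infinitely many disjoint arcs of $W^u\cap D$ converge in $C^1$ to the local unstable curve of $o$. On any short analytic arc crossing that curve transversally, the zeros of $f-f(o)$ therefore accumulate at an interior point, so $f=f(o)$ on the arc. Such arcs fill an open subset of $D$. Thus $f$ is constant on an open set, and hence everywhere.
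\end{proof}

\section{On isometric actions and Beltrami fields}\label{sec:actions}

Let a compact Lie group $G$ act isometrically on $(M,g)$. Let $M_0$ be an invariant open set of principal orbits such that $\cO=M_0/G$ is an oriented 3-manifold. The projection $\pi:M_0\to\cO$ is a Riemannian submersion for a unique metric $g_\cO$. Let $w:\cO\to(0,\infty)$ be a constant multiple of the volume of the orbits, and set
\begin{equation*}
\hat g=w^2g_\cO .
\end{equation*}
We write $\hat\star$ for the Hodge star of $\hat g$. Rescaling the orbit space by a power of $w$ is a device of Hsiang and Lawson \cite{HL}. The power used here is the one familiar from harmonic morphisms \cite{BW}.

\begin{lemma}\label{lem:lift}
Let $\beta$ be a 1-form on $\cO$ with $d\beta=\mu\,\hat\star\beta$ for a constant $\mu>0$, and let $Z$ be its $\hat g$-dual vector field. Then the vector field $X$ dual to $\alpha=\pi^*\beta$ is a $G$-invariant force-free flow on $(M_0,g)$. It projects to $w^2Z$, and $|d\alpha|=\mu w|\alpha|$.
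\end{lemma}

\begin{proof}
The field $X$ is the horizontal lift of the $g_\cO$-dual of $\beta$, which is $\bar X=w^2Z$. On 1-forms in dimension three, $\hat\star$ is $w$ times the Hodge star of $g_\cO$. The hypothesis thus becomes
\begin{equation*}
d\beta=\mu w\,i_{\bar X}\vol_{g_\cO}.
\end{equation*}
This gives $|d\alpha|=\mu w|\alpha|$ and $i_Xd\alpha=\pi^*(i_{\bar X}d\beta)=0$. Applying $d$ shows that $w\bar X$ is divergence-free for $g_\cO$. So, for $f\in C_c^\infty(\cO)$, integration over the orbits gives
\begin{equation*}
\int_{M_0}(f\circ\pi)\Div X=-\int_{M_0}(\bar Xf)\circ\pi=-c\int_\cO w\,\bar Xf\,\vol_{g_\cO}=0,
\end{equation*}
where $c$ is a constant. Since $\Div X$ is $G$-invariant, it vanishes.
\end{proof}

In all our applications, $\cO$ is the product of an open interval with $\Sp^2$, and
\begin{equation}\label{eq:warped}
\hat g=ds^2+R(s)^2g_{\Sp^2}
\end{equation}
for a smooth positive function $R$. On an oriented Riemannian surface, we denote the gradient, Laplacian, Hodge star, area form and rotation by $\pi/2$ by $\nabla$, $\Delta$, $\star$, $dA$ and $J$. Thus $\star dY$ is dual to $J\nabla Y$, and $d\,{\star dY}=\Delta Y\,dA$. We orient $\cO$ by $ds\wedge dA$. For $\ell\geq1$, let $\cH_\ell$ be the space of real solutions of $\Delta Y=-\Lambda Y$ on the unit sphere $\Sp^2$, where $\Lambda=\ell(\ell+1)$.

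The following fields are those of Chandrasekhar and Kendall \cite{CK} when $R(s)=s$.

\begin{lemma}\label{lem:CK}
Let $Y\in\cH_\ell$ and $\mu>0$, and let $Q(s)$ solve
\begin{equation}\label{eq:radial}
-Q''+\Lambda R^{-2}Q=\mu^2Q.
\end{equation}
Then the 1-form
\begin{equation}\label{eq:beta}
\beta=-\mu^{-1}d(Q'Y)+Q\,{\star dY}-\mu QY\,ds
\end{equation}
satisfies $d\beta=\mu\,\hat\star\beta$ for the metric \eqref{eq:warped}. Its $\hat g$-dual vector field $Z$ is given by
\begin{equation}\label{eq:Z}
R^2Z=-\mu^{-1}\Lambda QY\,\partial_s-\mu^{-1}Q'\,\nabla Y+Q\,J\nabla Y.
\end{equation}
\end{lemma}

\begin{proof}
By Equation \eqref{eq:radial},
\begin{equation*}
\mu\beta=-\Lambda R^{-2}QY\,ds-Q'\,dY+\mu Q\,{\star dY},
\end{equation*}
which gives Equation \eqref{eq:Z}. We have $\hat\star ds=R^2dA$, and $\hat\star\eta=-ds\wedge\star\eta$ for a 1-form $\eta$ on $\Sp^2$. Hence
\begin{equation*}
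\mu\,\hat\star\beta=-\Lambda QY\,dA+Q'\,ds\wedge\star dY+\mu Q\,ds\wedge dY.
\end{equation*}
Differentiating Equation \eqref{eq:beta} gives the same expression for $d\beta$.
\end{proof}

\section{Limit fields}\label{sec:limit}

We now show that the fields of Lemma \ref{lem:CK} can have transverse homoclinic orbits, whatever the function $R$. For large $\mu$ they are governed by the following vector field.

\begin{definition}
Let $Y$ be a smooth function on an oriented Riemannian surface $\Sigma$. The \emph{limit field} of $Y$ is the vector field on $\Sigma\times\RR$ given by
\begin{equation*}
V_Y=\cos t\,\Delta Y\,\partial_t+\sin t\,\nabla Y+\cos t\,J\nabla Y,
\end{equation*}
where $t$ is the coordinate on $\RR$.
\end{definition}

A conformal change of the metric on $\Sigma$ multiplies $V_Y$ by a positive function. Our first lemma explains the name.

\begin{lemma}\label{lem:highfreq}
Fix a metric \eqref{eq:warped}, and let $Y\in\cH_\ell$ be such that $V_Y$ has a transverse homoclinic orbit. Then, for all sufficiently large $\mu$ and every non-zero solution $Q$ of Equation \eqref{eq:radial}, the field $Z$ has a transverse homoclinic orbit.
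\end{lemma}

\begin{proof}
Fix a compact interval of positive length in the domain of $R$. By Sturm comparison, $Q$ has two zeros in it when $\mu$ is large, and so it has a critical point $s_0$ there. Since $Q(s_0)\neq0$, we may normalise $Q(s_0)=1$. Put $t=\mu(s-s_0)$ and $\tilde Q(t)=Q(s)$. Then
\begin{equation*}
\tilde Q_{tt}+\bigl(1-\Lambda\mu^{-2}R^{-2}\bigr)\tilde Q=0,\qquad\tilde Q(0)=1,\qquad\tilde Q_t(0)=0.
\end{equation*}
As $\mu\to\infty$, it follows that $\tilde Q\to\cos t$ in $C^2$ on compact sets, uniformly in $s_0$. Equation \eqref{eq:Z} reads
\begin{equation*}
R^2Z=\tilde Q\,\Delta Y\,\partial_t-\tilde Q_t\,\nabla Y+\tilde Q\,J\nabla Y.
\end{equation*}
This converges to $V_Y$ in $C^1$ on compact sets, and (H1) applies.
\end{proof}

It remains to find a suitable $Y$. We start on the flat plane with coordinates $(x,y)$. Here the $x$- and $y$-components of $V_Y$ are
\begin{equation*}
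D=\sin t\,Y_x-\cos t\,Y_y,\qquad E=\sin t\,Y_y+\cos t\,Y_x .
\end{equation*}
They satisfy $E_t=-D$, $E_x-\cos t\,\Delta Y=D_y$ and $D^2+E^2=|\nabla Y|^2$. Therefore
\begin{equation}\label{eq:momentum}
V_Y(E)=DD_y+EE_y=\tfrac12\,\partial_y|\nabla Y|^2 .
\end{equation}
Where $E>0$, we can use $y$ as time. If $Y$ is $L$-periodic in $y$, the \emph{period map} of $V_Y$ sends the value of $(x,t)$ at $y=0$ to its value at $y=L$, along trajectories that stay in $\{E>0\}$.

The next lemma uses the classical two-wave mechanism for producing chaos from nearby resonances \cite{Ch,ED}.

\begin{lemma}\label{lem:planar}
There are $L>0$, numbers $1<k_1<k_2$ in $(2\pi/L)\ZZ$, and $c_1,c_2\in\RR$ such that, for
\begin{equation*}
Y_*=\sin x+\sum_{i=1}^2c_i\,e^{\gamma_ix}\cos k_iy,\qquad\gamma_i=\sqrt{k_i^2-1},
\end{equation*}
the period map of $V_{Y_*}$ has a hyperbolic fixed point with a transverse homoclinic point.
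\end{lemma}

\begin{proof}
\textbf{The unperturbed field.} For $Y=\sin x$ and $|x|,|t|<\pi/2$, the component $E$ equals $I=\cos x\cos t>0$, and
\begin{equation}\label{eq:unperturbed}
\frac{dx}{dy}=\tan t,\qquad\frac{dt}{dy}=-\tan x .
\end{equation}
The function $I$ is a first integral. Its level sets with $0<I<1$ are ovals around the origin. The substitution $\sin x=\sqrt{1-I^2}\,\sin\vartheta$ shows that their period is
\begin{equation*}
T(I)=2\int_{\{\cos x>I\}}\frac{I\,dx}{\sqrt{\cos^2x-I^2}}=4\int_0^{\pi/2}\frac{d\vartheta}{\sqrt{I^{-2}\cos^2\vartheta+\sin^2\vartheta}} .
\end{equation*}
Thus $\omega(I)=2\pi/T(I)$ satisfies $\omega>1$ and $\omega'<0$. Let $\varphi\in\RR/2\pi\ZZ$ be the angle on the ovals for which $d\varphi/dy=\omega(I)$, with $\varphi=0$ on $\{t=0,\ x>0\}$.

Let $x_0(\varphi)$ be the $x$-coordinate on the oval $I=1/2$. The system \eqref{eq:unperturbed} is invariant under $(x,t,y)\mapsto(x,-t,-y)$ and $(x,t,y)\mapsto(-x,-t,y)$. It follows that $x_0$ is even, that $x_0(\varphi+\pi)=-x_0(\varphi)$, and that $x_0>0$ for $|\varphi|<\pi/2$. Set
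\begin{equation*}
k=\omega(1/2),\qquad\gamma=\sqrt{k^2-1},\qquad F(\varphi)=2k\gamma\,e^{\gamma x_0(\varphi)}\cos x_0(\varphi).
\end{equation*}
The function $F$ is even, and its first Fourier coefficient is
\begin{equation*}
F_1=\frac1\pi\int_{-\pi}^{\pi}F\cos\varphi\,d\varphi=\frac{4k\gamma}\pi\int_{-\pi/2}^{\pi/2}\sinh(\gamma x_0)\cos x_0\cos\varphi\,d\varphi>0 .
\end{equation*}
Define $\Omega>0$ by $\Omega^2=-\omega'(1/2)F_1/2$.

\smallskip
\textbf{A forced pendulum.} For $q\in\RR/2\pi\ZZ$, consider
\begin{equation}\label{eq:pendulum}
\ddot q+\Omega^2\sin q=-b\,\Omega^2\sin(q-\nu\tau),
\end{equation}
where dots denote derivatives in $\tau$. For $b=0$ there is a homoclinic solution $q_0(\tau)=2\arcsin\tanh\Omega\tau$. Its Melnikov function is
\begin{equation*}
\mathcal M(\tau_0)=-\Omega^2\int_\RR\dot q_0(\tau)\sin\bigl(q_0(\tau)-\nu\tau-\nu\tau_0\bigr)\,d\tau=-\Omega^2\operatorname{Im}\bigl(e^{-i\nu\tau_0}\mathcal A(\nu)\bigr),
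\end{equation*}
where $\mathcal A$ is the Fourier transform of $\dot q_0e^{iq_0}$. The latter function is non-zero and decays exponentially. Hence $\mathcal A$ is analytic and not identically zero, and we fix $\nu>0$ with $\mathcal A(\nu)\neq0$. Then $\mathcal M$ has a simple zero. By Melnikov's theorem \cite[Theorem 4.5.3]{GH}, this implies that for small $b\neq0$ the time-$2\pi/\nu$ map of Equation \eqref{eq:pendulum} has a hyperbolic fixed point with a transverse homoclinic point. We fix such a $b$.

\smallskip
\textbf{Reduction to the pendulum.} For a large integer $K$, put
\begin{equation*}
\delta=\frac k{K\nu},\qquad k_1=k,\qquad k_2=k+\nu\delta,\qquad L=\frac{2\pi K}k .
\end{equation*}
Then $k_1L=2\pi K$ and $k_2L=2\pi(K+1)$. We take
\begin{equation*}
Y_*=\sin x+\delta^2U,\qquad U=e^{\gamma_1x}\cos k_1y+b\,e^{\gamma_2x}\cos k_2y .
\end{equation*}
On $|x|\leq\pi/2$, each derivative of $U$ is bounded independently of $K$. So all the error terms below are uniform in $y$, and their first derivatives in the phase variables obey the same bounds.

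On the annulus $1/4\leq I\leq3/4$ we have $E=I+O(\delta^2)$. For large $K$, then, $E$ is positive there and $(E,\varphi)$ are coordinates, depending $L$-periodically on $y$. Using Equation \eqref{eq:momentum}, we get
\begin{equation*}
\frac{d\varphi}{dy}=\omega(E)+O(\delta^2),\qquad\frac{dE}{dy}=\delta^2\,\frac{\cos x\;U_{xy}}E+O(\delta^4).
\end{equation*}
Introduce new variables by
\begin{equation*}
\tau=\delta y,\qquad q=\varphi-ky,\qquad E=\tfrac12+\delta v,
\end{equation*}
and write $\theta=ky=K\nu\tau$. For bounded $v$ we have $x=x_0(q+\theta)+O(\delta)$. Moreover,
\begin{equation*}
U_{xy}=-k\gamma e^{\gamma x}\bigl(\sin\theta+b\sin(\theta+\nu\tau)\bigr)+O(\delta).
\end{equation*}
The equations of motion become
\begin{equation}\label{eq:scaled}
\begin{aligned}
\dot q&=\omega'(1/2)\,v+O(\delta),\\
\dot v&=-F(q+\theta)\bigl(\sin\theta+b\sin(\theta+\nu\tau)\bigr)+O(\delta).
\end{aligned}
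\end{equation}
Since $F$ is even, the mean of $F(q+\theta)\sin(\theta+c)$ over $\theta$ is $-\frac12F_1\sin(q-c)$. So the averaged system is
\begin{equation*}
\dot q=\omega'(1/2)\,v,\qquad\dot v=\tfrac12F_1\bigl(\sin q+b\sin(q-\nu\tau)\bigr),
\end{equation*}
which is Equation \eqref{eq:pendulum}.

The coordinates $(q,v)$ at $y=0$ and at $y=L$ coincide, and $\delta L=2\pi/\nu$. Hence the period map of $V_{Y_*}$, written in these coordinates, is the time-$2\pi/\nu$ map of the system \eqref{eq:scaled}. By Lemma \ref{lem:averaging}, it converges in $C^1$ on compact sets to that of the averaged system as $K\to\infty$. By (H1), any sufficiently large $K$ will do.
\end{proof}

The function $Y_*$ is unbounded. We recover it on the sphere from Legendre functions in the region where they grow exponentially.

\begin{proposition}\label{prop:harmonic}
For every sufficiently large $\ell$, there is $Y\in\cH_\ell$ such that $V_Y$ has a transverse homoclinic orbit.
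\end{proposition}

\begin{proof}
It suffices to show that every sequence of degrees $\ell\to\infty$ has a subsequence along which the conclusion holds. In Mercator coordinates $(\xi,\phi)\in\RR\times\RR/2\pi\ZZ$, the metric of $\Sp^2$ is $\sech^2\xi\,(d\xi^2+d\phi^2)$. For $0\leq m\leq\ell$, let $f=P_\ell^m(\tanh\xi)$ be the associated Legendre function. Then $f\cos m\phi\in\cH_\ell$ and
\begin{equation*}
f_{\xi\xi}=(m^2-\Lambda\sech^2\xi)f .
\end{equation*}
If $m\geq1$, then $f\to0$ as $\xi\to-\infty$.

With $L,k_1,k_2$ as in Lemma \ref{lem:planar}, set
\begin{equation*}
M_\ell=\Bigl\lfloor\frac{\pi\sqrt\Lambda}{k_2L}\Bigr\rfloor,\qquad\lambda=\frac{M_\ell L}{2\pi},\qquad m_i=k_i\lambda\quad(i=0,1,2),
\end{equation*}
where $k_0=0$. The $m_i$ are integers with $m_i\leq\sqrt\Lambda/2\leq\ell$, and $\lambda\to\infty$. Since $\lambda<\sqrt\Lambda$, there is $\xi_\ell<0$ with $\sqrt\Lambda\sech\xi_\ell=\lambda$. We use the conformal coordinates
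\begin{equation*}
x=\lambda(\xi-\xi_\ell),\qquad y=\lambda\phi\in\RR/M_\ell L\ZZ .
\end{equation*}
Let $f_i(x)$ be a non-zero multiple of the Legendre function of order $m_i$. It satisfies
\begin{equation*}
f_i''=(k_i^2-\chi_\ell)f_i,\qquad\chi_\ell(x)=\frac{\sech^2(\xi_\ell+x/\lambda)}{\sech^2\xi_\ell}.
\end{equation*}
Here $\chi_\ell\to1$ in $C^\infty$ on compact sets, and $0<\chi_\ell\leq1$ for $x\leq0$.

Normalise $f_0(0)^2+f_0'(0)^2=1$. Along a subsequence, $f_0\to\sin(x+x_*)$ for some $x_*$. For $i=1,2$, we have $k_i^2-\chi_\ell>0$ on $(-\infty,0]$. So $f_i^2$ is convex there, and since it tends to zero at $-\infty$, it is non-decreasing. We may thus normalise $f_i(0)=1$, and then $|f_i|\leq1$ and $|f_i''|\leq k_i^2$ on $(-\infty,0]$. In particular $f_i'(0)$ stays bounded. Every subsequential limit solves $f''=\gamma_i^2f$, equals $1$ at $0$, and is bounded on $(-\infty,0]$. Therefore $f_i\to e^{\gamma_ix}$. By the differential equation, all these limits hold in $C^\infty$ on compact sets.

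It follows that
\begin{equation*}
Y_\ell=f_0(x)+\sum_{i=1}^2c_i\,e^{\gamma_ix_*}f_i(x)\cos k_iy
\end{equation*}
belongs to $\cH_\ell$, is $L$-periodic in $y$, and converges to $Y_*(x+x_*,y)$ in $C^\infty$ on compact sets. Up to a positive factor, $V_{Y_\ell}$ can be computed with the flat metric $dx^2+dy^2$. By Lemma \ref{lem:planar} and (H1), its period map $\Pi_\ell$ eventually has a hyperbolic fixed point with a transverse homoclinic point. The same is then true of $\Pi_\ell^{M_\ell}$, which is the return map of $V_{Y_\ell}$ to $\{\phi=0\}$ in $\Sp^2\times\RR$.
\end{proof}

\section{Force-free flows on round spheres}\label{sec:spheres}

We now choose the group and solve the radial equation. The main point is the regularity of the lifted field at the singular orbits.

\subsection{Construction of the flows}

Given $n\geq4$, write $n=2a+\kappa+1$ with $a\geq1$ an integer and $\kappa\in\{1,2\}$. We regard $\Sp^n$ as the unit sphere of $\RR^{\kappa+2}\times\RR^{2a}$, with points $(z,z')$. Define a group $G_1$ acting on $z$ and a $G_1$-invariant polynomial map $h:\RR^{\kappa+2}\to\RR^3$ as follows.
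\begin{enumerate}
\item If $\kappa=1$, then $G_1$ is trivial and $h(z)=z$.
\item If $\kappa=2$, then $G_1=U(1)$ acts by scalars on $\RR^4=\CC^2$, and $h$ is the Hopf map $h(z)=(|z_1|^2-|z_2|^2,\,2z_1\bar z_2)$.
\end{enumerate}
In both cases $|h(z)|=|z|^\kappa$. Let $G_2=SO(2a)$ act on $z'$, and put $G=G_1\times G_2$.

Write $|z|=\sin\sigma$ and $|z'|=\cos\sigma$, and let $M_0=\{0<\sigma<\pi/2\}$. This is a dense open subset of $\Sp^n$. The map $(\sigma,h/|h|)$ identifies $\cO=M_0/G$ with $(0,\pi/2)\times\Sp^2$. Since the Hopf quotient of a 3-sphere of radius $r$ is a 2-sphere of radius $r/2$, we have
\begin{equation*}
g_\cO=d\sigma^2+\kappa^{-2}\sin^2\sigma\,g_{\Sp^2},\qquad w=\sin^{\kappa-1}\sigma\,\cos^{2a-1}\sigma .
\end{equation*}
Thus $\hat g$ has the form \eqref{eq:warped}, with $s=\int_0^\sigma w$ ranging over a bounded interval $(0,s_*)$. In terms of $\zeta=|z|^2$,
\begin{equation}\label{eq:sR}
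ds=\tfrac12\,\zeta^{\kappa/2-1}(1-\zeta)^{a-1}d\zeta,\qquad R^2=\kappa^{-2}\zeta^\kappa(1-\zeta)^{2a-1}.
\end{equation}

\begin{lemma}\label{lem:radial}
For each $\ell\geq1$ there is a sequence $0<\mu_1<\mu_2<\cdots$, tending to infinity, such that Equation \eqref{eq:radial} with $\mu=\mu_j$ has a non-zero solution of the form
\begin{equation}\label{eq:Qform}
Q=\zeta^{\kappa(\ell+1)/2}(1-\zeta)^a\,\psi(\zeta),
\end{equation}
with $\psi$ analytic on a neighbourhood of $[0,1]$.
\end{lemma}

\begin{proof}
Complete $C_c^\infty(0,s_*)$ with respect to the quadratic form $\int(Q'^2+\Lambda R^{-2}Q^2)\,ds$. The resulting space embeds continuously in $H^1_0(0,s_*)$, and so compactly in $L^2(0,s_*)$. The associated operator therefore has positive eigenvalues $\mu_j^2\to\infty$. Its eigenfunctions solve Equation \eqref{eq:radial} and tend to zero at both endpoints.

By Equation \eqref{eq:sR}, the radial equation is equivalent to
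\begin{equation*}
Q_{\zeta\zeta}+\Bigl(\frac{2-\kappa}{2\zeta}+\frac{a-1}{1-\zeta}\Bigr)Q_\zeta+\frac14\Bigl(\mu^2\zeta^{\kappa-2}(1-\zeta)^{2a-2}-\frac{\kappa^2\Lambda}{\zeta^2(1-\zeta)}\Bigr)Q=0 .
\end{equation*}
Both endpoints are regular singular points. The exponents are $\kappa(\ell+1)/2$ and $-\kappa\ell/2$ at $\zeta=0$, and they are $a$ and $0$ at $\zeta=1$. At either endpoint, a solution belonging to the smaller exponent does not tend to zero, whether or not it contains a logarithmic term. So an eigenfunction is a multiple of the Frobenius solution with the larger exponent at both endpoints. This is Equation \eqref{eq:Qform}.
\end{proof}

For $Y\in\cH_\ell$, let $\beta$ be given by Equation \eqref{eq:beta}, with $\mu=\mu_j$ and $Q$ as in Lemma \ref{lem:radial}. Let $X_{Y,j}$ be the vector field on $M_0$ dual to $\alpha=\pi^*\beta$.

\begin{proposition}\label{prop:main}
Let $n\geq4$. Then the following hold.
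\begin{enumerate}
\item[(i)] For all $\ell,j\geq1$ and every non-zero $Y\in\cH_\ell$, the field $X_{Y,j}$ extends to a non-zero real-analytic force-free flow on $\Sp^n$, and $|d\alpha|=\mu_jw|\alpha|$.
\item[(ii)] For every sufficiently large $\ell$ there is $Y\in\cH_\ell$ such that, for all sufficiently large $j$, the flow of $X_{Y,j}$ has positive topological entropy and no non-constant real-analytic first integral.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Part (i).} Extend $Y$ and $\star dY$ to $\RR^3\setminus\{0\}$ by pulling back under the radial projection. Then $\hat Y(v)=|v|^\ell Y$ is a polynomial on $\RR^3$. The 1-form $\hat\eta=|v|^{\ell+1}\,{\star dY}$ is dual to $v\times\nabla\hat Y$, so it is also polynomial. Since $|h|=\zeta^{\kappa/2}$, on $M_0$ we have
\begin{equation*}
\zeta^{\kappa\ell/2}\,Y=h^*\hat Y,\qquad\zeta^{\kappa(\ell+1)/2}\,{\star dY}=h^*\hat\eta .
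\end{equation*}
Equations \eqref{eq:sR} and \eqref{eq:Qform} give $Q'=dQ/ds=\zeta^{\kappa\ell/2}\psi_1(\zeta)$, where
\begin{equation*}
\psi_1=\kappa(\ell+1)(1-\zeta)\psi-2a\zeta\psi+2\zeta(1-\zeta)\psi_\zeta .
\end{equation*}
Substituting in Equation \eqref{eq:beta}, we obtain
\begin{equation}\label{eq:alpha}
\alpha=-\frac1\mu\,d\bigl(\psi_1\,h^*\hat Y\bigr)+(1-\zeta)^a\psi\,h^*\hat\eta-\frac\mu2\,\zeta^{\kappa-1}(1-\zeta)^{2a-1}\psi\,(h^*\hat Y)\,d\zeta .
\end{equation}
All the exponents here are non-negative integers, and $\zeta=|z|^2$ is a polynomial. So the right-hand side is an analytic 1-form on all of $\Sp^n$. By Lemmas \ref{lem:lift} and \ref{lem:CK}, Equation \eqref{eq:ff} and the identity $|d\alpha|=\mu_jw|\alpha|$ hold on $M_0$, and hence everywhere by continuity. The field is non-zero by Equation \eqref{eq:Z}.

\smallskip
\textbf{Part (ii).} Take $Y$ from Proposition \ref{prop:harmonic}. By Lemma \ref{lem:highfreq} and (H1), the projection $w^2Z$ of $X=X_{Y,j}$ has a transverse homoclinic orbit for all large $j$. By (H2), it has a compact invariant set $\mathcal K\subset\cO$ of positive entropy. The set $\pi^{-1}(\mathcal K)$ is compact and invariant under $X$, and the flow on $\mathcal K$ is a factor of the flow on $\pi^{-1}(\mathcal K)$. Hence $X$ has positive topological entropy.

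A $G$-invariant analytic first integral of $X$ descends to an analytic first integral of $w^2Z$, so it is constant by Lemma \ref{lem:Moser}. Now let $f$ be any analytic first integral. For $i=1,2$ and $o\in\Sp^n$, set
\begin{equation*}
f_i(o)=\int_G\int_{G_i}\bigl(f(\gamma'\gamma o)-f(\gamma o)\bigr)^2\,d\gamma'\,d\gamma,
\end{equation*}
using Haar measures. Since $X$ is $G$-invariant, $f_i$ is a $G$-invariant analytic first integral, and so it is constant. But $f_1$ vanishes on $\{z=0\}$, and $f_2$ vanishes on $\{z'=0\}$. Thus $f_1=f_2=0$. This says that $f$ is $G$-invariant, so $f$ is constant.
\end{proof}

\begin{remark}
It matters that $\RR^{2a}$ has even dimension. For a factor of odd dimension, the exponent $a$ in Equation \eqref{eq:alpha} would be a half-integer, and $\alpha$ would not be smooth along $\{z'=0\}$. This is why the Hopf map is used for odd $n$.
\end{remark}

\subsection{Proof of Theorems \ref{thm:existence} and \ref{thm:chaos}}

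\begin{proof}[Proof of Theorem \ref{thm:existence}]
Fix $\ell$ and a non-zero $Y\in\cH_\ell$. By Proposition \ref{prop:main}(i), the fields $X_{Y,j}$ are analytic force-free flows. The supremum of $|d\alpha|/|\alpha|$ over the dense set $\{\alpha\neq0\}$ equals $\mu_j\max w$. This number is unchanged by isometries and constant factors, so it distinguishes the flows.

Proposition \ref{prop:cone} now gives non-zero $(-1)$-homogeneous flows for every $N\geq5$. For $N=2$ and $N=4$, we apply it to the Hopf fields on $\Sp^1$ and $\Sp^3$. For $N=3$, every $(-1)$-homogeneous steady Euler flow of class $C^1$ vanishes by \cite[Proposition 2.1]{Sh}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chaos}]
In the preceding proof, choose $\ell$ and $Y$ as in Proposition \ref{prop:main}(ii), and discard finitely many values of $j$.
\end{proof}

\section{Extensions and examples}\label{sec:extensions}

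The construction applies to other standard metrics with little change. We begin with a quotient of the sphere.

\begin{corollary}
For every $m\geq2$, the space $\CC P^m$ with the Fubini--Study metric carries real-analytic force-free flows with positive topological entropy and no non-constant real-analytic first integral.
\end{corollary}

\begin{proof}
Take $n=2m+1$ and identify $\RR^{2a}$ with $\CC^a$. The circle of unit scalars of $\CC^{m+1}$ is then a subgroup of $G$. The form $\alpha$ of Proposition \ref{prop:main}(ii) is $G$-invariant and vanishes on the orbits, so it descends to $\CC P^m$. The projection $\Sp^n\to\CC P^m$ is a Riemannian submersion with fibres of constant length, so the descended flow is force-free. It still projects to $w^2Z$ over $\cO$, which gives positive entropy. Its first integrals pull back to first integrals on $\Sp^n$.
\end{proof}

Next we consider flows in the whole of Euclidean space. In $\RR^3$, the fastest decay possible for a non-zero Beltrami field is $1/|x|$ \cite{N,CC}. The same rate is optimal in $\RR^4$.

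\begin{corollary}
There is a real-analytic force-free flow $u$ on $\RR^4$ with $|u(z)|\leq C/(1+|z|)$ which has a compact invariant set of positive topological entropy. Every $C^1$ force-free flow on $\RR^4$ with $|u(z)|=o(1/|z|)$ at infinity is zero.
\end{corollary}

\begin{proof}
Let $U(1)$ act on $\CC^2\setminus\{0\}$, and take $w=2|z|$. The Hopf map $h$ identifies $(\cO,\hat g)$ with Euclidean $\RR^3\setminus\{0\}$, and $R=s=|z|^2$. Equation \eqref{eq:radial} has the solution $Q=s\,j_\ell(\mu s)$, where $j_\ell$ is the spherical Bessel function. This is $s^{\ell+1}$ times an entire function of $s^2$. As in Equation \eqref{eq:alpha}, it follows that $\beta$ is analytic on $\RR^3$, and so $h^*\beta$ is analytic on $\RR^4$. Since $Q$ and $Q'$ are bounded, $|\beta|_{\hat g}=O(1/s)$, and the dual field of $h^*\beta$ satisfies $|u|=w|\beta|_{\hat g}=O(1/|z|)$. It is force-free by Lemma \ref{lem:lift}. For $Y$ as in Proposition \ref{prop:harmonic} and $\mu$ large, Lemma \ref{lem:highfreq} and (H2) give the invariant set.

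For the second statement we argue as in \cite{CC}. The tensor $u\otimes u-\frac12|u|^2\mathrm{Id}$ is divergence-free. Pairing it with the position vector on the ball $B_r$ gives
\begin{equation*}
2\int_{B_r}|u|^2=r\int_{\partial B_r}\bigl(|u|^2-2u_r^2\bigr)\leq r\,\frac d{dr}\int_{B_r}|u|^2,
\end{equation*}
where $u_r$ is the radial component. So $r^{-2}\int_{B_r}|u|^2$ is non-decreasing. Under the decay assumption it tends to zero as $r\to\infty$, and hence $u=0$.
\end{proof}

\begin{example}
On the round $\Sp^3$ we have $R=\sin s$. For each integer $j\geq0$, Equation \eqref{eq:radial} with $\mu=j+\ell+1$ is solved by $Q=\sin^{\ell+1}s\;C_j^{(\ell+1)}(\cos s)$, where $C_j^{(\ell+1)}$ is a Gegenbauer polynomial. The corresponding $\beta$ is the restriction of a polynomial 1-form. Lemma \ref{lem:highfreq} and Proposition \ref{prop:harmonic} then give curl eigenfields with a transverse homoclinic orbit for every large integer eigenvalue. So Theorem \ref{thm:chaos} also holds for $n=3$. In that dimension, such eigenfields can also be obtained by combining \cite{EPR} with \cite{EPT}.
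\end{example}

\section{Discussion}\label{sec:discussion}

Our results show that the absence of $(-1)$-homogeneous flows in $\RR^3$ is not a matter of parity. Every vector field on an even-dimensional sphere has a zero, but from $\Sp^4$ onwards this is no obstruction to Equation \eqref{eq:ff}. Since $Y\mapsto X_{Y,j}$ is linear and injective, the solution set of this nonlinear equation even contains linear spaces of arbitrarily large dimension.

In even dimension $n=2m$, a steady flow has a second natural first integral, the ratio of $(d\alpha)^m$ to the volume form. It underlies the integrability theorem of \cite{GK} in dimension four. For a force-free flow both natural integrals are constant, and Theorem \ref{thm:chaos} shows that no other analytic integral need take their place, even for the most symmetric metric.

Two questions lie beyond the method. First, our flows have zeros, and their vorticity is pulled back from a 3-manifold. On $\Sp^{2m+1}$ with $m\geq2$, the higher-dimensional curl defined by $(d\alpha)^m$ therefore vanishes, so they are Beltrami fields only with proportionality factor zero. It would be interesting to find a chaotic force-free flow on a round sphere of dimension at least five for which $\alpha$ is a contact form. Second, we rely on a large isometry group. We do not know whether an arbitrary metric on $\Sp^n$, $n\geq4$, admits a non-zero smooth force-free flow.

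\appendix

\section{On averaging in the $C^1$ topology}

We include the version of the classical averaging theorem used in Lemma \ref{lem:planar}.

\begin{lemma}\label{lem:averaging}
Let $\nu>0$ and $T=2\pi/\nu$. Let $f(\xi,\tau,\theta)$ be a smooth vector field in $\xi\in(\RR/2\pi\ZZ)\times\RR$ which is $2\pi$-periodic in $\theta$, with mean $\bar f(\xi,\tau)$. Assume that the solutions of $\dot\xi=\bar f$ exist on $[0,T]$. Suppose that $r_K(\xi,\tau)$ and $D_\xi r_K$ are continuous and tend to zero uniformly on compact sets as the integer $K$ tends to infinity. Then the time-$T$ map of
\begin{equation*}
\dot\xi=f(\xi,\tau,K\nu\tau)+r_K(\xi,\tau)
\end{equation*}
converges to that of $\dot\xi=\bar f$ in $C^1$ on compact sets, and the trajectories converge uniformly on $[0,T]$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/(K\nu)$ and $\Phi=\int_0^\theta(f-\bar f)\,d\theta'$. The function $\Phi$ is periodic in $\theta$ and vanishes for $\theta\in2\pi\ZZ$. On a given compact set, and for large $K$, the substitution $\xi=\eta+\varepsilon\Phi(\eta,\tau,K\nu\tau)$ is a change of variables, equal to the identity at $\tau=0$ and $\tau=T$. It turns the equation into
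\begin{equation*}
(\mathrm{Id}+\varepsilon D_\eta\Phi)\,\dot\eta=\bar f(\eta,\tau)+f(\xi,\tau,K\nu\tau)-f(\eta,\tau,K\nu\tau)-\varepsilon\,\partial_\tau\Phi+r_K(\xi,\tau),
\end{equation*}
where $\partial_\tau\Phi$ is taken at fixed $\theta$. Hence $\dot\eta=\bar f(\eta,\tau)+\tilde r_K(\eta,\tau)$, where $\tilde r_K$ and $D_\eta\tilde r_K$ tend to zero uniformly on compact sets. Gr\"onwall's inequality, applied to this equation and to its variational equation, gives the result.
\end{proof}

\end{document}
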